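\documentclass[a4paper,10pt,leqno]{amsart}
\title{Fibering obstructions by inclusion and exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Wh}{Wh}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\begin{document}

\begin{abstract}
We construct the torsion obstructions of Farrell, L\"uck and Steimle to
fibering one closed topological manifold over another by an
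inclusion-exclusion formula. This gives a short proof that they are homotopy
invariant and vanish for bundles. We also reprove the comparison with
Farrell's obstructions over the circle.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f\colon M\to B$ be a map between closed topological manifolds, where $B$
is connected and the homotopy fiber is homotopy equivalent to a finite complex
$F$. Farrell, L\"uck and Steimle~\cite{FLS} attach to $f$ two invariants
\[
\Theta(f)\in H^1(B;\Wh(M)),\qquad
\tau_{\fib}(f)\in \Wh(M)\big/\chi(B)\cdot\im\bigl(\Wh(F)\to\Wh(M)\bigr),
\]
the second being defined when the first is zero. Their main
result~\cite[Theorem~5.3]{FLS} says that both are homotopy invariants of $f$ and
vanish for bundle projections. For $B=S^1$ they show that the invariants are
equivalent to those of Farrell~\cite[Theorem~8.1]{FLS}. We give new proofs of
both results (Theorems~\ref{the:main} and~\ref{the:circle}).

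Here is the idea. The class $\Theta(f)$ records the torsion of the fiber
transport along loops. Suppose that it is zero, and choose a simple homotopy
equivalence $K\to B$ from a finite simplicial complex. A \emph{model} is a
compact ANR $X\simeq M$ made of blocks $X_\sigma\simeq F$, one for each simplex
of $K$, which intersect as the simplices do. Any model will do, because the
torsion of the blocks can be corrected for by inclusion and exclusion. We put
\[
\tau_{\fib}(f)=\tau(X\to M)+
\sum_{\sigma\subseteq\rho\subseteq K}(-1)^{\dim\rho-\dim\sigma}\,\tau(F\to X_\sigma),
\]
where the sum runs over pairs of simplices. Two short lemmas make this well
defined: a model over a subcomplex extends, and the right side is unchanged
when $K$ collapses. Applied to $K\times[0,1]$ they give independence of $X$, and
applied to elementary expansions they give independence of $K$. If $f$ is a
bundle, we take for $K$ a triangulated disc bundle over $B$ and for $X$ the
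pullback of $M$. Then $X$ is a disc bundle over $M$, the blocks are products,
and every term in the formula is zero.

In~\cite{FLS}, following \cite{LST} and \cite{Steimle-thesis}, a simple structure
on the total space is built cell by cell from trivializations of the fibration.
One has to track its dependence on characteristic maps and on systems of paths,
and its behavior under fiber homotopy equivalences, pushouts and pullbacks.
The vanishing is then proved by induction over a topological handle
decomposition of $B$, with a further argument for $\dim B\le5$. Our proof of
Theorem~\ref{the:main} needs none of these steps. We use no lemma of~\cite{FLS},
and Section~\ref{sec:cellular} checks directly that the invariant is the same.

Our models go back to the iterated mapping cylinders of Hatcher~\cite{Hatcher}.
The closest earlier work is by Steimle~\cite{Steimle-hc}, who builds such a space
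from a homotopy coherent diagram and shows that a suitable version represents
the simple structure of~\cite{FLS}. What we add is the correction term, which
makes all models admissible, and the resulting proofs of invariance and
vanishing. An approach through algebraic $K$-theory of spaces is given
in~\cite{Steimle-stable}. Earlier relatives are the work of
Anderson~\cite{Anderson} on PL bundles and of Chapman and
Ferry~\cite{Chapman-Ferry} on Hilbert cube manifolds. Over the circle, the
torsion of the mapping torus goes back to Siebenmann~\cite{Siebenmann}, and our
algebra is the standard one from \cite{Farrell} and \cite{Farrell-Hsiang}.

The deep inputs for Theorem~\ref{the:main} are the existence of a triangulated
disc bundle and the topological invariance of torsion. Both are used
in~\cite{FLS} as well; we need the second in its version for compact ANRs. Over
the circle we quote Farrell's fibering theorem, as does~\cite{FLS}. The
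comparison is stated there for $\dim M\ge5$. We prove it for $\dim M\ge6$, and
Remark~\ref{rem:five} shows that the statement is false in dimension five and
proves the part that remains true.

The sections are the following.

\medskip
\begin{tabular}{ll}
\ref{sec:simple}. & Simple structures on compact ANRs\\
\ref{sec:fibrations}. & Fibrations and the first obstruction\\
\ref{sec:models}. & Models over a simplicial complex\\
\ref{sec:obstruction}. & The fiber torsion obstruction\\
\ref{sec:cellular}. & Comparison with the cellular construction\\
\ref{sec:circle}. & The circle as base space\\
\ref{sec:Farrell}. & Comparison with Farrell's obstructions\\
& References
\end{tabular}

\section{Simple structures on compact ANRs}\label{sec:simple}

In this section we state the general results on torsion that we quote.

Let $\Wh(Z)$ be the direct sum of the Whitehead groups of the path components of
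a space $Z$. Homotopic maps induce the same map on $\Wh$. A \emph{simple
structure} on $Z$ is a homotopy equivalence from a finite $CW$-complex to $Z$,
taken up to simple homotopy equivalence of the source. A homotopy equivalence
$h\colon Z\to Z'$ of spaces with simple structures has a torsion
$\tau(h)\in\Wh(Z')$, which depends only on its homotopy class. We call $h$
\emph{simple} if $\tau(h)=0$. A pushout of spaces with simple structures along a
cofibration inherits the \emph{pushout structure}; see~\cite[\S4]{Lueck}.

The spaces that we build from a fibration will come with maps to $M$, and maps
between them will commute with these up to homotopy. \emph{We push all torsions
of such maps forward to $\Wh(M)$.} The composition formula and the sum formula
(see \cite[\S\S22--23]{Cohen} and \cite[\S4]{Lueck}) then read
\begin{align}
\tau(h'\circ h)&=\tau(h')+\tau(h),\label{eq:comp}\\
\tau(h_1\cup_{h_0}h_2)&=\tau(h_1)+\tau(h_2)-\tau(h_0).\label{eq:sum}
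\end{align}
Here $h_1\cup_{h_0}h_2$ is the homotopy equivalence of pushouts induced by
homotopy equivalences $h_i$ of the three corners.

\begin{theorem}[Chapman~\cite{Chapman}, West~\cite{West}]\label{the:ANR}
Every compact ANR has a preferred simple structure, and the following hold.
\begin{enumerate}
\item For a finite $CW$-complex it is represented by the identity;
\item A cell-like map of compact ANRs is a simple homotopy equivalence. This
applies to homeomorphisms, to projections of closed disc bundles, and to the
retraction of a mapping cylinder onto its target;
\item If $X_1\leftarrow X_0\to X_2$ are maps of compact ANRs and the first is an
embedding, then the pushout is a compact ANR, and its preferred structure is the
pushout structure.
\end{enumerate}
\end{theorem}

For the first half of~(3) see~\cite{Borsuk}. The second half is the sum theorem
for unions of ANRs. If $X_0\to X_2$ is not injective, one replaces $X_2$ by the
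mapping cylinder and uses~(2).

\begin{theorem}[Kirby--Siebenmann {\cite[Essay~III, \S4]{KS}}]\label{the:KS}
Over every closed topological manifold there is a closed disc bundle whose total
space is a finite simplicial complex.
\end{theorem}

The projection of this bundle defines the simple structure on a manifold that is
used in \cite{KS} and \cite{FLS}. By Theorem~\ref{the:ANR}~(2) it is the
preferred one.

We identify a simplex with the subcomplex of its faces. An inclusion
$L\subset L\cup\sigma$ of simplicial complexes is an \emph{elementary expansion}
if $\dim\sigma\ge1$ and $L\cap\sigma$ is the \emph{horn} formed by the proper
faces of $\sigma$ that contain some fixed vertex. We say that $L'$
\emph{collapses} to $L$ if $L\subseteq L'$ is a composite of elementary
expansions. A cone collapses to its apex, and $K\times[0,1]$, with the usual
triangulation of the prisms, collapses to either end.

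\begin{theorem}[Whitehead~\cite{W39,W50}]\label{the:Whitehead}
A simple homotopy equivalence of finite simplicial complexes is homotopic to a
composite of elementary expansions, their homotopy inverses, and simplicial
isomorphisms.
\end{theorem}

\section{Fibrations and the first obstruction}\label{sec:fibrations}

In this section we fix the setting and recall the class $\Theta(f)$.

Let $f\colon M\to B$ be a map of closed topological manifolds such that $B$ is
connected and the homotopy fiber has the homotopy type of a finite $CW$-complex.
A \emph{fibration for $f$} is a Hurewicz fibration $p\colon E\to B$ together with
a homotopy equivalence $\mu\colon E\to M$ such that $f\circ\mu\simeq p$. The
mapping path space of $f$ is an example.

For a space $Z$ with a map to $B$ we write $E_Z$ for the pullback of $E$, and map
it to $M$ by $\mu$. The functor $Z\mapsto E_Z$ preserves homotopy equivalences and
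closed cofibrations. A path in $B$ from $b$ to $b'$ induces the \emph{fiber
transport} $E_b\to E_{b'}$. Up to homotopy, this equivalence depends only on the
homotopy class of the path, is compatible with concatenation, and commutes with
the inclusions into $E$. See \cite[I.7]{GW} and \cite{Strom}.

\begin{lemma}\label{lem:unique}
Any two fibrations for $f$ are related by a fiber homotopy equivalence that
commutes up to homotopy with the maps to $M$.
\end{lemma}

\begin{proof}
Call them $(E,p,\mu)$ and $(E',p',\mu')$. The equivalence $h=(\mu')^{-1}\circ\mu$
satisfies $p'\circ h\simeq p$. By lifting this homotopy we arrange
$p'\circ h=p$. Then $h$ is a fiber homotopy equivalence
by~\cite[Theorem~6.1]{Dold}.
\end{proof}

Choose a fibration for $f$, a point $b\in B$, and a homotopy equivalence
$F\to E_b$ from a compact ANR. Transport along a loop $\gamma$ at $b$ gives a
self-equivalence $t_\gamma$ of $F$. By~\eqref{eq:comp} the rule
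$\gamma\mapsto\tau(t_\gamma)$ is a homomorphism $\pi_1(B,b)\to\Wh(M)$, that is, a
class
\[
\Theta(f)\in H^1(B;\Wh(M)).
\]
Another choice of $E$, $b$ and $F$ is related to the given one by
Lemma~\ref{lem:unique} and a fiber transport. This conjugates the maps $t_\gamma$
by an equivalence over $M$. So it changes neither $\Theta(f)$ nor the subgroup
\[
J=\im\bigl(\Wh(F)\to\Wh(M)\bigr).
\]

\section{Models over a simplicial complex}\label{sec:models}

In this section we prove the extension lemma and the collapsing lemma. Let $K$ be
a finite simplicial complex and let $u\colon K\to B$ be a map.

\begin{definition}\label{def:model}
A \emph{model} over $u$ is a compact metrizable space $X$ with a map
$X\to E_K$ and a cover by compact ANRs $X_\sigma$, indexed by the simplices of
$K$, such that
\begin{enumerate}
\item $X_\sigma\cap X_\rho=X_{\sigma\cap\rho}$, where $X_\emptyset=\emptyset$;
\item The map restricts to a homotopy equivalence $X_\sigma\to E_\sigma$ for
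every $\sigma$.
\end{enumerate}
\end{definition}

For a subcomplex $L$ put $X_L=\bigcup_{\sigma\subseteq L}X_\sigma$. Then
$X_L\cap X_{L'}=X_{L\cap L'}$. Adding one simplex at a time, we see from
Theorem~\ref{the:ANR}~(3) and the gluing lemma that $X_L$ is a compact ANR and
that $X_L\to E_L$ is a homotopy equivalence.

\begin{lemma}[Extension]\label{lem:extension}
A model over a subcomplex $L\subseteq K$ extends to a model over $K$. In
particular, models exist.
\end{lemma}

\begin{proof}
We may assume $K=L\cup\sigma$ and $L\cap\sigma=\partial\sigma$. Choose a homotopy
equivalence $F\to E_\sigma$. The map $X_{\partial\sigma}\to E_\sigma$ factors up
to homotopy through a map $X_{\partial\sigma}\to F$. Let $X_\sigma$ be the mapping
cylinder of the latter, and glue it to $X_L$ along $X_{\partial\sigma}$. The
homotopy defines the required map $X_\sigma\to E_\sigma$. It is an equivalence
because its restriction to $F$ is one.
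\end{proof}

Call a function $d$ from the subcomplexes of $K$ to an abelian group
\emph{additive} if $d(\emptyset)=0$ and $d(L\cup L')=d(L)+d(L')-d(L\cap L')$. Such
a function is determined by its values on simplices, by induction on the number
of simplices of $L$. These values can be prescribed arbitrarily, by the
inclusion-exclusion formula
\begin{equation}\label{eq:additive}
d(L)=\sum_{\sigma\subseteq\rho\subseteq L}(-1)^{\dim\rho-\dim\sigma}\,d(\sigma).
\end{equation}
Indeed, the right side is a sum over the simplices $\rho$ of $L$ of terms that do
not depend on $L$, so it is additive. If $L$ is a simplex, the coefficient of
$d(\sigma)$ is $1$ for $\sigma=L$ and $0$ otherwise. The additive function with the
same value $a$ on all simplices is $L\mapsto\chi(L)\cdot a$.

\emph{For the rest of this section assume $\Theta(f)=0$.} Let $X$ be a model over
$u$. A point $y\in\sigma$ and a path from $b$ to $u(y)$ give an equivalence
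$F\to E_b\to E_y\to E_\sigma$, and hence an equivalence $F\to X_\sigma$. Up to
homotopy, another point and path change it by precomposition with some
$t_\gamma$. Therefore
\[
d(\sigma)=\tau(F\to X_\sigma)\in\Wh(M)
\]
is well defined. Extend $d$ to subcomplexes by~\eqref{eq:additive}. If $v$ is a
vertex of $\sigma$, we may use the same path for $v$ and for $\sigma$, and we get
\begin{equation}\label{eq:vertex}
\tau(X_v\to X_\sigma)=d(\sigma)-d(v).
\end{equation}

\begin{lemma}[Collapsing]\label{lem:collapse}
If a subcomplex $L'\subseteq K$ collapses to $L$, then
\[
\tau(X_L\to X_{L'})=d(L')-d(L).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:comp} it suffices to treat an elementary expansion $L'=L\cup\sigma$.
We use induction on $\dim\sigma$. The horn $H=L\cap\sigma$ has smaller dimension
and collapses to its apex $v$, so $\tau(X_v\to X_H)=d(H)-d(v)$. Together
with~\eqref{eq:vertex} this gives $\tau(X_H\to X_\sigma)=d(\sigma)-d(H)$. Since
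$X_{L'}=X_L\cup_{X_H}X_\sigma$, the sum formula yields
\[
\tau(X_L\to X_{L'})=\tau(X_H\to X_\sigma)=d(\sigma)-d(H)=d(L')-d(L).\qedhere
\]
\end{proof}

If $u$ is a homotopy equivalence, then so is $X\to M$, and we put
\begin{equation}\label{eq:omega}
\omega(u,X)=\tau(X\to M)+d(K)\in\Wh(M).
\end{equation}

\begin{lemma}\label{lem:independent}
The element $\omega(u,X)$ is the same for all simple homotopy equivalences
$u\colon K\to B$ and all models $X$ over them.
\end{lemma}

\begin{proof}
If $K$ collapses to $L$, then Lemma~\ref{lem:collapse} and~\eqref{eq:comp} give
\begin{equation}\label{eq:restrict}
\omega(u|_L,X_L)=\tau(X\to M)+d(K)-d(L)+d(L)=\omega(u,X).
\end{equation}
Let $X$ and $X'$ be models over homotopic equivalences $u,u'\colon K\to B$. By
Lemma~\ref{lem:extension} their disjoint union extends to a model over the
homotopy $K\times[0,1]\to B$. The cylinder collapses to either end, so
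$\omega(u,X)=\omega(u',X')$ by~\eqref{eq:restrict}. Thus $\omega$ depends only on
$K$ and the homotopy class of $u$. By~\eqref{eq:restrict} it is invariant under
elementary expansions. Now apply Theorem~\ref{the:Whitehead}.
\end{proof}

\section{The fiber torsion obstruction}\label{sec:obstruction}

In this section we define the second invariant and prove the main theorem.

\begin{definition}\label{def:tau}
Suppose $\Theta(f)=0$. Define
\[
\tau_{\fib}(f)\in\Wh(M)/\chi(B)\cdot J
\]
to be the class of $\omega(u,X)$, for any simple homotopy equivalence
$u\colon K\to B$ from a finite simplicial complex and any model $X$ over $u$.
\end{definition}

\begin{remark}[Independence of the choices]\label{rem:choices}
Lemma~\ref{lem:independent} deals with $K$, $u$ and $X$. Suppose that $F\to E_b$ is
replaced by $F'\to E_{b'}$. Transport from $b'$ to $b$ gives an equivalence
$k\colon F'\to F$, and every $d(\sigma)$ changes by the same element
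$\tau(k)\in J$. So $d(K)$ changes by $\chi(B)\cdot\tau(k)$. Finally, the equivalence
of Lemma~\ref{lem:unique} carries $F$ and $X$ from one fibration for $f$ to any
other, without changing any term of~\eqref{eq:omega}.
\end{remark}

\begin{theorem}\label{the:main}
Let $f\colon M\to B$ be a map of closed topological manifolds. Suppose that $B$ is
connected and that the homotopy fiber of $f$ has the homotopy type of a finite
$CW$-complex.
\begin{enumerate}
\item The class $\Theta(f)$ is a homotopy invariant of $f$. If it is zero, then
$\tau_{\fib}(f)$ is a homotopy invariant of $f$ as well;
\item If $f$ is homotopic to the projection of a locally trivial bundle, then
$\Theta(f)=0$ and $\tau_{\fib}(f)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A fibration for $f$ is also a fibration for every map homotopic to $f$.

(2) By~(1) we may assume that $f$ is a bundle projection. Take $E=M$, $\mu=\id$ and
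$F=f^{-1}(b)$. This fiber is a compact ANR, since it is a retract of an open subset
of $M$. Fiber transports are represented by homeomorphisms, so $\Theta(f)=0$.

Let $u\colon K\to B$ be the disc bundle of Theorem~\ref{the:KS}. The pullback
$X=K\times_BM$ is a model over $u$, with blocks $X_\sigma=E_\sigma\cong F\times\sigma$.
The composite $F\to X_\sigma\to F$ of a transport with the projection is a
homeomorphism, and the projection is cell-like. Hence $d(\sigma)=0$ for all
$\sigma$. The map $X\to M$ is the pullback of the disc bundle $u$ along $f$, so it is
cell-like too. Both terms of~\eqref{eq:omega} vanish.
\end{proof}

\section{Comparison with the cellular construction}\label{sec:cellular}

The class $\Theta(f)$ was defined exactly as in~\cite{FLS}. In this section we show
that $\tau_{\fib}(f)$ also agrees with the invariant defined there, whatever choices
are made in that definition.

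We recall the construction of \cite[Sections 3 and 5]{FLS}. Let $Y\to B$ be a simple
homotopy equivalence from a finite $CW$-complex. Write its $n$-skeleton as
$Y_n=Y_{n-1}\cup_SD$, where $D$ is a disjoint union of $n$-discs with boundary $S$.
Paths from $b$ to the cells determine a fiber homotopy equivalence
$F\times D\to E_D$ which is a fiber transport over each point. It gives $E_D$ and
$E_S$ simple structures. Inductively, $E_{Y_n}=E_{Y_{n-1}}\cup_{E_S}E_D$ receives the
pushout structure. The obstruction is the class of $\tau(E_Y\to M)$. (This is the
sign used in the introduction and Section~6 of~\cite{FLS}. Definition~5.1 there
takes the inverse equivalence, which reverses the sign.)

\begin{proposition}\label{pro:agree}
If $\Theta(f)=0$, then $\tau(E_Y\to M)=\omega(u,X)$ for $u$ and $X$ as in
Definition~\ref{def:tau}.
\end{proposition}

\begin{proof}
We construct simplicial complexes $K_n$ and simple homotopy equivalences
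$K_n\to Y_n$ in the usual way (compare \cite[(7.2)]{Cohen}), starting with
$K_{-1}=\emptyset$. Lift the attaching map $S\to Y_{n-1}$ up to homotopy to a
simplicial map $S\to K_{n-1}$. Its simplicial mapping cylinder $C$ collapses to
$K_{n-1}$, and $K_{n-1}\to Y_{n-1}$ extends to a map $C\to Y_{n-1}$ which is the
attaching map on $S$. Triangulate each disc of $D$ as the cone on its boundary and
put $K_n=C\cup_SD$. The resulting map $K_n\to Y_n$ is simple by the sum formula. By
Lemma~\ref{lem:independent} we may take for $u$ the composite $K\to Y\to B$, where
$K$ is the last of the $K_n$.

We claim that
\[
\tau(X_{K_n}\to E_{Y_n})=-d(K_n).
\]
Assume this for $n-1$. Then Lemma~\ref{lem:collapse} gives
$\tau(X_C\to E_{Y_{n-1}})=-d(C)$. For a subcomplex $L\subseteq D$ give $E_L$ the
simple structure of $F\times L$. The function $L\mapsto\tau(X_L\to E_L)$ is additive
by~\eqref{eq:sum}. Its value on a simplex $\sigma$ is $-d(\sigma)$, because
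$F\to F\times\sigma$ is simple. So it equals $-d$. The sum formula now gives
\[
\tau(X_{K_n}\to E_{Y_n})=-d(C)-d(D)+d(S)=-d(K_n).
\]
This proves the claim, and hence $\tau(X\to M)=\tau(E_Y\to M)-d(K)$.
\end{proof}

\section{The circle as base space}\label{sec:circle}

In this section $M$ is connected and $B=S^1=[0,1]/(0\sim1)$, with base point $b=0$. We
recall the invariant $\tau'_{\fib}(f)$ of \cite[Section~6]{FLS}, which is defined even
if $\Theta(f)\ne0$, and compute it by cutting.

The space $E_{[0,1]}$ has two ends $E_0$ and $E_1$, both copies of $E_b$, and $E$ is
the pushout of $E_{[0,1]}\leftarrow E_0\amalg E_1\to E_b$. Choose a simple structure on
$E_b$. Give the other three spaces the simple structures for which the maps
$E_b=E_0\to E_{[0,1]}\leftarrow E_1$ are simple. With the pushout structure on $E$, put
\[
\tau'_{\fib}(f)=\tau(\mu)\in\Wh(M).
\]
This is the construction of Section~\ref{sec:cellular} for the cell structure with two
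cells, the path to the $1$-cell entering it from $0$. As $\chi(S^1)=0$,
Proposition~\ref{pro:agree} shows that
\begin{equation}\label{eq:prime}
\tau'_{\fib}(f)=\tau_{\fib}(f)\qquad\text{if }\Theta(f)=0.
\end{equation}

\begin{lemma}\label{lem:cut}
Let $W$ be a compact ANR containing disjoint copies $N_0$ and $N_1$ of a compact ANR
$N$, and let $X$ be obtained from $W$ by identifying them. Let $g\colon X\to E$ be
induced by a map $(W;N_0,N_1)\to(E_{[0,1]};E_0,E_1)$ which is a homotopy equivalence
on each of the three spaces. Then
\[
\tau'_{\fib}(f)=\tau(\mu\circ g)+\tau(N_1\to W).
\]
\end{lemma}

\begin{proof}
The sum formula gives
\[
\tau(g)=\tau(W\to E_{[0,1]})+\tau(N\to E_b)-\tau(N_0\to E_0)-\tau(N_1\to E_1).
\]
The two middle terms cancel. Since $E_1\to E_{[0,1]}$ is simple, we have
$\tau(N_1\to E_1)=\tau(N_1\to W)+\tau(W\to E_{[0,1]})$. Hence
$\tau(g)=-\tau(N_1\to W)$.
\end{proof}

\begin{remark}[Mapping tori]\label{rem:torus}
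Let $F$ be a finite complex, and let $\varphi\colon F\to F$ be a cellular map
representing the transport around the circle. Lemma~\ref{lem:cut} applies to the
mapping cylinder $W$ of $\varphi$, with $N_1$ its target. Here $X$ is the mapping torus
$T$ of $\varphi$, and $N_1\to W$ is simple. Therefore
\[
\tau'_{\fib}(f)=\tau(h\colon T\to M)
\]
for an equivalence $h$ such that $f\circ h$ is homotopic to the projection $T\to S^1$.
In particular, the simple structure chosen on $E_b$ does not matter.
\end{remark}

\section{Comparison with Farrell's obstructions}\label{sec:Farrell}

In this section $M$ is a connected closed smooth manifold of dimension at least six.
The map $f\colon M\to S^1$ is surjective on fundamental groups, and its homotopy fiber
has the homotopy type of a finite $CW$-complex. We first state what we need from
\cite{Farrell} and \cite{Farrell-Hsiang}.

Let $G$ be the kernel of $\pi=\pi_1(M)\to\pi_1(S^1)$. Let $z\in\pi$ map to a
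generator, and let $\alpha$ be conjugation by $z$ on $G$. Farrell's conventions single
out one of the two generators; our arguments work for either. Put $\Lambda=\IZ\pi$, and
let $\Lambda^+$ be the subring generated by $\IZ G$ and $z$. A \emph{nil-module} is a
$\Lambda^+$-module which is finitely generated projective over $\IZ G$ and on which $z$
acts nilpotently. The group $C(\IZ G,\alpha)$ is the Grothendieck group of nil-modules
modulo the class of $\Lambda^+/z\Lambda^+$. There is a homomorphism
\[
q\colon\Wh(\pi)\to C(\IZ G,\alpha)
\]
such that $q[a]=[\cok a]$ for every square matrix $a$ over $\Lambda^+$ which is
invertible over $\Lambda$, the cokernel being taken over $\Lambda^+$. In particular, $q$
kills the image of $K_1(\Lambda^+)$. Moreover, the inclusion of $G$ induces an injection
\[
j\colon\Wh(G)/(1-\alpha_*)\Wh(G)\to\Wh(\pi).
\]

A \emph{splitting} is the preimage $N$ of $b$ under a smooth map that is homotopic to
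$f$ and transverse to $b$. Cutting $M$ along $N$ gives a cobordism $(W;N_0,N_1)$. A lift
of $N$ divides the infinite cyclic cover $\overline M$ into two halves. Let $M^+$ be the
half with $zM^+\subseteq M^+$, and let $\widetilde M^+$ be its preimage in the universal
cover $\widetilde M$.

\begin{theorem}[Farrell~\cite{Farrell}]\label{the:Farrell}
\
\begin{enumerate}
\item There is a splitting for which $H_*(\widetilde M,\widetilde M^+)$ is concentrated
in one degree, where it is a nil-module $P$. The obstruction
$c(f)\in C(\IZ G,\alpha)$ is $[P]$ up to sign;
\item We have $c(f)=0$ if and only if there is a splitting for which $W$ is an
$h$-cobordism. The obstruction $\tau(f)$ is then the class of the torsion of $(W,N_0)$
in the source of $j$;
\item The map $f$ is homotopic to a smooth bundle projection if and only if $c(f)=0$ and
$\tau(f)=0$.
\end{enumerate}
\end{theorem}

Let $\ast$ be the involution of $\Wh(\pi)$ twisted by the orientation character of $M$.

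\begin{lemma}\label{lem:identify}
\
\begin{enumerate}
\item $q(\tau'_{\fib}(f))=\pm c(f)$;
\item If $c(f)=0$, then $\tau'_{\fib}(f)=\pm{\ast}\,j(\tau(f))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a splitting as in Theorem~\ref{the:Farrell}~(1), and triangulate $M$ with $N$
as a subcomplex. Let $C_*^+\subset C_*$ be the cellular chain complexes of
$\widetilde M^+\subset\widetilde M$. Then $C_*^+$ is finitely generated free over
$\Lambda^+$ on lifts of the cells of $M$, and $C_*=\Lambda\otimes_{\Lambda^+}C_*^+$.
Define $D_*^+\subset D_*$ in the same way for the mapping torus $T$ of
Remark~\ref{rem:torus}, split along $F$. The quotient $D_*/D_*^+$ is acyclic, because
either half of the telescope of a homotopy equivalence is a deformation retract of the
whole.

Make $h\colon T\to M$ cellular. After replacing $D_*^+$ by $z^kD_*^+$ for large $k$, we
have $h_*(D_*^+)\subseteq C_*^+$. Let $Z_*^+\subset Z_*$ be the mapping cones of
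$D_*^+\to C_*^+$ and $D_*\to C_*$. Then $Z_*=\Lambda\otimes_{\Lambda^+}Z_*^+$ is
contractible with torsion $\tau'_{\fib}(f)$, and
\[
H_i(Z_*^+)\cong H_{i+1}(Z_*/Z_*^+)\cong H_{i+1}(C_*/C_*^+).
\]
So $Z_*^+$ has $P$ as its only homology module. Hence it is chain equivalent, up to a
shift, to the standard finitely generated projective resolution of $P$,
\[
\Lambda^+z\otimes_{\IZ G}P\to\Lambda^+\otimes_{\IZ G}P,\qquad
\lambda z\otimes x\mapsto\lambda z\otimes x-\lambda\otimes zx.
\]
Since $Z_*^+$ is finitely generated free, these two modules have the same class in
$\widetilde K_0(\Lambda^+)$. Adding the identity of a suitable projective module makes
both free. Thus $Z_*^+$ is chain equivalent over $\Lambda^+$ to a two-term complex given
by a matrix $a$ with $\cok a=P$. This matrix is invertible over $\Lambda$, and hence
square, because $Z_*$ is contractible. The torsion of the chain equivalence comes from
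$K_1(\Lambda^+)$. Therefore $q(\tau'_{\fib}(f))=\pm q[a]=\pm[P]$.

(2) Let $f'\simeq f$ define a splitting for which $W$ is an $h$-cobordism. By homotopy
lifting there is a homotopy inverse $g\colon M\to E$ of $\mu$ with $p\circ g=f'$. It
induces a map $(W;N_0,N_1)\to(E_{[0,1]};E_0,E_1)$. This is an equivalence on each of the
three spaces, since $g$ lifts to an equivalence $\overline M\to E_{\IR}$, the spaces
$W$, $N_0$, $N_1$ include into $\overline M$ by equivalences, and the spaces
$E_{[0,1]}$, $E_0$, $E_1$ include into $E_{\IR}$ by equivalences. Lemma~\ref{lem:cut}
gives $\tau'_{\fib}(f)=\tau(N_1\to W)$. By the duality theorem for
$h$-cobordisms~\cite[\S10]{Milnor}, this equals
$\pm{\ast}\,\tau(N_0\to W)=\pm{\ast}\,j(\tau(f))$.
\end{proof}

\begin{theorem}\label{the:circle}
Let $M$ be a connected closed smooth manifold with $\dim M\ge6$. Let
$f\colon M\to S^1$ be surjective on fundamental groups, with homotopy fiber of the
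homotopy type of a finite $CW$-complex. The following are equivalent:
\begin{enumerate}
\item $\tau'_{\fib}(f)=0$;
\item $\Theta(f)=0$ and $\tau_{\fib}(f)=0$;
\item $c(f)=0$ and $\tau(f)=0$;
\item The homotopy class of $f$ contains a smooth bundle projection.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:identify} and the injectivity of $j$ give (1)~$\Rightarrow$~(3).
Theorem~\ref{the:Farrell} gives (3)~$\Rightarrow$~(4), Theorem~\ref{the:main} gives
(4)~$\Rightarrow$~(2), and~\eqref{eq:prime} gives (2)~$\Rightarrow$~(1).
\end{proof}

\begin{remark}[Dimension five]\label{rem:five}
The implications (4)~$\Rightarrow$~(2)~$\Rightarrow$~(1) were proved without a
restriction on the dimension. The implication (1)~$\Rightarrow$~(2) also holds in every
dimension. To see this, compose $f$ with the projection $M\times\IR\IP^6\to M$. As
$\chi(\IR\IP^6)=1$, Remark~\ref{rem:torus} and the product
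formula~\cite[(23.2)]{Cohen} show that this replaces $\tau'_{\fib}(f)$ and $\Theta(f)$ by
their images under the split injection $\Wh(\pi)\to\Wh(\pi\times\IZ/2)$. Now apply
Theorem~\ref{the:circle} and~\eqref{eq:prime}.

On the other hand, (2) does not imply (4) in dimension five, so the hypothesis
$\dim M\ge5$ in \cite[Theorem~8.1]{FLS} has to be read as $\dim M\ge6$, as
in~\cite{Steimle-thesis}. Examples of this kind are well known;
compare~\cite{Weinberger}. Let $N$ be the closed simply connected topological
$4$-manifold with intersection form $E_8\oplus E_8$~\cite{Freedman}. Its
Kirby--Siebenmann invariant is zero, so $M=N\times S^1$ has a smooth
structure~\cite{KS}. For the projection $M\to S^1$ all the obstruction groups are
trivial, since $\pi=\IZ$. The fiber of a smooth bundle in its homotopy class would be a
smooth closed $4$-manifold homotopy equivalent to $N$. This is impossible by
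Donaldson's theorem~\cite{Donaldson}.
\end{remark}

\end{document}
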